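\documentclass[leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\ve}{\varepsilon}
\newcommand{\be}{\bm{\eta}}
\newcommand{\rr}{\mathfrak{r}}
\newcommand{\hl}{\hat\lambda}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\rim}{rim}
\DeclareMathOperator{\Var}{Var}

\title{The exact range of length scales for the consistency of spectral clustering}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{spectral clustering, graph Laplacian, discrete to continuum limit, random geometric graph, percolation, localization}

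\begin{document}

\begin{abstract}
Garc\'ia Trillos and Slep\v{c}ev proved that the spectrum of the unnormalized graph Laplacian of $n$ random points in $\R^d$, and with it spectral clustering, has a continuum limit when the length scale $\ve_n$ of the graph is far above the connectivity scale. We determine exactly when their conclusion holds. For every kernel they allow, it is necessary and sufficient that $n\ve_n^d\to\infty$ and that no unit vector supported on polylogarithmically many vertices have bounded rescaled energy. For the Gaussian kernel the criterion reduces to $n\ve_n^d\to\infty$, with no logarithm. For the indicator kernel it reduces to connectivity of the graph. For log-concave kernels and convergence in probability it becomes an explicit integral test. The length scale may depend on the data in the almost sure results, and these need no continuity of the density.
\end{abstract}
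\maketitle

\section{Introduction}

Spectral clustering partitions a data set by running $k$-means on the first eigenvectors of a graph Laplacian \cite{vL}. For a point cloud the graph depends on a kernel and on a length scale $\ve$. Small values of $\ve$ give cheaper computations and finer resolution, so one wants to know how small $\ve$ can be before the method stops describing the distribution that generated the data.

For $n$ independent samples in a domain of $\R^d$, Garc\'ia Trillos and Slep\v{c}ev \cite[Theorem 1.2]{GTS} proved that eigenvalues, eigenvectors, eigenprojections and clusters converge if $\ve_n\to0$ and
\begin{equation}\label{old}
n\ve_n^d\gg\log n\quad(d\ge3),\qquad n\ve_n^2\gg(\log n)^{3/2}\quad(d=2).
\end{equation}
The additional factor in the plane was later removed; see \cite{CCS,MP} for variational problems and \cite{CGT} for spectra. Error estimates were obtained in \cite{GGHS,CGT,GLV}, for Gaussian weights in \cite{CW}, and on metric measure spaces in \cite{Div}. These works all assume that a ball of radius $\ve$ contains at least a large multiple of $\log n$ points.

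Sparser graphs have been studied for homogeneous Poisson clouds of fixed intensity. Armstrong and Venkatraman \cite{AV} proved optimal rates for the Dirichlet spectrum of the percolation cluster. Their limit has a homogenized coefficient, and the vertices outside the cluster are discarded; see also \cite{BC}. Caputo and Faggionato \cite{CF} kept all vertices and used the weights $e^{-|x-y|^\alpha}$. They showed that the order of the spectral gap changes at $\alpha=d$, because of isolated points. For random conductances on the lattice, the competition between spectral homogenization and localization on traps was analyzed in \cite{Fl,FHS}.

Here we replace \eqref{old} by a necessary and sufficient condition, for the whole graph and for all kernels and domains considered in \cite{GTS}. The limit depends on the kernel only through a constant, but the admissible length scales depend strongly on its tail.

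\subsection{Spectral clustering of point clouds}
Let $d\ge2$ and let $D\subset\R^d$ be open, bounded and connected, with Lipschitz boundary. Let $\nu$ be a probability measure on $D$ with a measurable density $\rho$ that lies between two positive constants. Let $x_1,x_2,\dots$ be independent samples from $\nu$, let $V_n=\{x_1,\dots,x_n\}$, and let $\nu_n$ be the empirical measure. The kernel is $\eta(h)=\be(|h|)$, where $\be:[0,\infty)\to[0,\infty)$ satisfies, as in \cite{GTS},
\begin{itemize}
\item[(K1)] $\be(0)>0$ and $\be$ is continuous at $0$;
\item[(K2)] $\be$ is non-increasing;
\item[(K3)] $\int_0^\infty\be(t)t^{d+1}\,dt<\infty$.
\end{itemize}
The weights are $W_{ij}=\ve^{-d}\be(|x_i-x_j|/\ve)$, and the graph Laplacian acts by $(\mathcal L_{n,\ve}u)(x_i)=\sum_jW_{ij}(u(x_i)-u(x_j))$. Given a sequence $\ve_n$, let $\lambda^{(n)}_1\le\lambda^{(n)}_2\le\cdots$ be the eigenvalues of $\mathcal L_{n,\ve_n}$. The rescaled eigenvalues $\hl^{(n)}_k=2\lambda_k^{(n)}/(n\ve_n^2)$ are the min-max values on $L^2(\nu_n)$ of
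\[
G_n(u)=\frac1{n^2\ve_n^2}\sum_{i,j}W_{ij}\,(u(x_i)-u(x_j))^2 .
\]

\subsection{Passage from discrete to continuum}
The continuum operator is $-\rho^{-1}\operatorname{div}(\rho^2\nabla\,\cdot\,)$ with Neumann conditions. It is defined on $L^2(\nu)$ by the form $G(u)=\int_D|\nabla u|^2\rho^2\,dx$, $u\in H^1(D)$, and has eigenvalues $0=\lambda_1<\lambda_2\le\cdots\to\infty$. Put $\sigma_\eta=\int\eta(h)h_1^2\,dh$.

Functions are compared in the $TL^2$ topology of \cite{GTS}. We use it only through the following description \cite[Proposition 2.1]{GTS}. If $T_n:D\to V_n$ satisfy $T_{n\sharp}\nu=\nu_n$ and $\int|T_nx-x|^2d\nu\to0$, then $u_n\to u$ in $TL^2$ if and only if $u_n\circ T_n\to u$ in $L^2(\nu)$.

The conclusions of \cite[Theorem 1.2]{GTS} are the following, each for all $k$.
\begin{itemize}
\item[(S1)] $\hl_k^{(n)}\to\sigma_\eta\lambda_k$.
\item[(S2)] Every sequence of unit eigenvectors for $\lambda_k^{(n)}$ is precompact in $TL^2$, and its limit points are unit eigenfunctions for $\lambda_k$.
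\item[(S3)] If $v_n\to v$ in $TL^2$, then the projection of $v_n$ on the eigenvectors with indices $\{i:\lambda_i=\lambda_k\}$ converges in $TL^2$ to the projection of $v$ on the eigenspace of $\lambda_k$.
\item[(S4)] Let $P^n_1,\dots,P^n_k\subset V_n$ be obtained by optimal $k$-means clustering of the values of $(u_1^n,\dots,u_k^n)$, where the $u_i^n$ are orthonormal eigenvectors for $\lambda_i^{(n)}$. Every subsequence has a further subsequence along which $\nu_n|_{P_i^n}\rightharpoonup\nu|_{P_i}$ for all $i$. Here $P_1,\dots,P_k$ are obtained in the same way from $\nu$ and orthonormal eigenfunctions for $\lambda_1,\dots,\lambda_k$.
\end{itemize}

\subsection{Convergence of eigenvalues, eigenvectors and clusters: the exact condition}
Let $A=3(d+1)^2$ and define the \emph{trap energy}
\[
\mu_n=\min\bigl\{G_n(f):\ \|f\|_{\nu_n}=1,\ \#\supp f\le(\log n)^A\bigr\}.
\]

\begin{theorem}[Characterization of consistency]\label{main}
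There is an event of probability one on which the following are equivalent for every sequence $\ve_n\to0$:
\begin{itemize}
\item[(i)] {\rm(S1)} holds;
\item[(ii)] {\rm(S1)--(S4)} hold;
\item[(iii)] $n\ve_n^d\to\infty$ and $\mu_n\to\infty$.
\end{itemize}
If $n\ve_n^d\to\infty$ but $\mu_n\not\to\infty$, then {\rm(S2)} fails as well. The sequence $\ve_n$ may depend on the sample, and may be indexed by any infinite set of integers.
\end{theorem}

The trap energy is easy to estimate. Let $M_n$ be the length of the longest edge of the Euclidean minimal spanning tree of $V_n$. We show in Section \ref{s:explicit} that, for large $n$,
\begin{equation}\label{trap}
\frac{2\,\be(M_n/\ve_n)}{n\ve_n^{d+2}(\log n)^{2A}}\le\mu_n\le\frac2{n\ve_n^{d+2}}\min_i\sum_{j\ne i}\be\Bigl(\frac{|x_i-x_j|}{\ve_n}\Bigr).
\end{equation}

\begin{corollary}[Sharp thresholds]\label{cor}
With probability one, the following hold for every sequence $\ve_n\to0$.
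\begin{itemize}
\item[(a)] Suppose that $\be(t)\ge ce^{-Ct^d}$ for some $c,C>0$, as is the case for the Gaussian kernel in every dimension $d\ge2$. Then {\rm(S1)--(S4)} hold if and only if $n\ve_n^d\to\infty$. For any other kernel, {\rm(S1)} fails for some deterministic sequence $\ve_n\to0$ with $n\ve_n^d\to\infty$.
\item[(b)] Suppose that the positive values of $\be$ are bounded away from zero. Then {\rm(S1)--(S4)} hold if and only if the graph is connected for all large $n$. In particular they hold for $\be=\mathbf 1_{[0,1]}$ and $\ve_n=M_n$.
\item[(c)] Suppose that $\partial D$ is $C^2$ and that $\rho$ is continuous on $\overline D$. Put
\[
c_*=\frac1{|B(0,1)|}\max\Bigl\{\frac1{\min_{\overline D}\rho},\ \frac{2(d-1)}{d\,\min_{\partial D}\rho}\Bigr\}.
\]
Let $\Lambda_n^*=c_*(d/2)^{d/\alpha}(\log n)^{1-d/\alpha}$ if $\be(t)=e^{-t^\alpha}$ with $\alpha>d$, and let $\Lambda_n^*=c_*\log n$ if the support of $\be$ is $[0,1]$. Then {\rm(S1)--(S4)} hold if $\liminf n\ve_n^d/\Lambda_n^*>1$, and {\rm(S1)} fails if $\liminf n\ve_n^d/\Lambda_n^*<1$.
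\end{itemize}
\end{corollary}

For the usual kernels the criterion can be made deterministic, with no gap even in the critical window. We need a regularity condition on the tail:
\begin{itemize}
\item[(K4)] there is $a\in(0,1)$ such that $\be(st)\le\be(t)^{s^a}$ whenever $s\ge1$ and $\be(t)\le a$.
\end{itemize}
It holds for $e^{-t^\alpha}$, $\alpha>0$. It also holds for every log-concave profile, including the indicator and Epanechnikov kernels. Indeed, if $\Phi=-\log\be$ is convex and $\Phi(t)\ge2|\Phi(0)|$, then $\Phi(st)\ge s\Phi(t)-(s-1)\Phi(0)\ge\sqrt s\,\Phi(t)$. Define
\begin{gather*}
r_n=\ve_n\sup\bigl\{t:\ \be(t)>\min\{n\ve_n^{d+2},\,\be(0)/2\}\bigr\},\\
I_n(r)=n\int_De^{-n\nu(B(x,r))}\,d\nu(x).
\end{gather*}

\begin{theorem}[Integral test]\label{test}
Assume {\rm(K4)} and that $\rho$ is uniformly continuous. Let $\ve_n\to0$ be deterministic. Then $\hl_k^{(n)}\to\sigma_\eta\lambda_k$ in probability for every $k$ if and only if
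\begin{equation}\label{crit}
n\ve_n^d\to\infty\qquad\text{and}\qquad I_n(r_n)\to0 .
\end{equation}
In that case every subsequence has a further subsequence along which {\rm(S1)--(S4)} hold almost surely.
\end{theorem}

\subsection{Discussion}
With Gaussian weights one may take $\ve_n=(\log\log n/n)^{1/d}$. At this scale many points have no neighbor within any fixed multiple of $\ve_n$, and the tail of the kernel alone prevents them from producing spurious eigenvalues. The choice $\ve_n=M_n$ in Corollary \ref{cor}(b) is a practical rule discussed in \cite{vL}. It is the smallest length scale at which the method can work, and it is consistent. The exponent $d$ in Corollary \ref{cor}(a) is the one found in \cite{CF} for the order of the spectral gap at fixed intensity.

When $n\ve_n^d$ stays bounded we prove that (S1) fails, but we do not identify other limits, such as the homogenized ones of \cite{AV}. We do not treat rates of convergence or normalized Laplacians.

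\subsection{Outline of the approach}
The variational scheme is that of \cite{GTS}: a liminf inequality, a limsup inequality and compactness. There, all three rest on a transport map that moves every point by $o(\ve_n)$. No such map exists at or below the connectivity scale.

We instead divide $D$ into cells of size comparable to $\ve_n$ and remove the small holes enclosed by cells with an atypical number of points. This kind of renormalization is standard in percolation; see \cite{DP,Pen,CF}. The remaining points form the \emph{skeleton}. A function of bounded energy extends from the skeleton to a function that is bounded in $W^{1,p}$ for some $p<2$. Giving up integrability to absorb degeneracy is familiar from random conductance models \cite{FHS}. This yields the liminf inequality and compactness in measure whenever $n\ve_n^d\to\infty$.

The main step is to show that $\mu_n\to\infty$ prevents loss of $L^2$ mass in the holes. It must be done without losing any unbounded factor. We subtract a local maximum over the skeleton and then localize with a cutoff that varies only across edges dominated by an edge to the skeleton.

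Section \ref{s:prelim} collects probabilistic estimates and Section \ref{s:skel} constructs the skeleton. The two directions of Theorem \ref{main} are proved in Sections \ref{s:suff} and \ref{s:nec}. Section \ref{s:explicit} proves Corollary \ref{cor} and Theorem \ref{test}.

\section{Preliminaries}\label{s:prelim}

\subsection{Notation and geometry}
Constants $c,C>0$ may change from line to line and do not depend on $n$ or $\ve$. Balls are open. We usually omit the index $n$ and write
\[
\Lambda=n\ve^d,\qquad\theta=n\ve^{d+2},\qquad\rr=(\log n/n)^{1/d},\qquad w(x,y)=\be(|x-y|/\ve).
\]
For $B\subset\R^d$ let
\[
\cE(u;B)=\sum_{\{x,y\}\subset V_n\cap B}w(x,y)(u(x)-u(y))^2,\qquad\cE(u)=\cE(u;\R^d).
\]
Then $G_n(u)=2\cE(u)/(n\theta)$. Fix $t_0>0$ with $\be(t_0)>\be(0)/2$.

We call a sequence \emph{sparse} if $\Lambda\le(\log n)^2$ for all $n$, and \emph{dense} if $\Lambda>(\log n)^2$ for all $n$. By passing to subsequences we may always assume one or the other. If the sequence is sparse and $\Lambda\to\infty$, then $\theta=n^{-2/d+o(1)}$.

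Since $D$ is Lipschitz, there is $r_0>0$ with the following two properties.
\begin{itemize}
\item[(D1)] There are finitely many bi-Lipschitz charts $\Psi_j$ from $(0,1)^d$ onto open sets $D_j\subset D$, such that for each $x\in D$ the set $D\cap B(x,r_0)$ lies in some $D_j$.
\item[(D2)] There are $\alpha_0\in(0,1)$ and finitely many unit vectors such that, for each $x\in D$, one of them, $e$, satisfies $z+\Gamma_e\subset D$ for all $z\in D\cap B(x,r_0)$. Here $\Gamma_e=\{h:|h|<r_0,\ h\cdot e>\alpha_0|h|\}$.
\end{itemize}
In particular $ct^d\le\nu(B(x,t))\le Ct^d$ for $x\in D$ and $t\le\diam D$.

For a power of two $N$, divide $(0,1)^d$ into $N^d$ equal cubes. Their images under $\Psi_j$ are the \emph{cells} of the chart. Two cells are \emph{adjacent} if the corresponding closed cubes meet. Connectedness of a set of cells refers to this relation.

\subsection{Counting points}

\begin{lemma}\label{count}
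There are $c_0,C_0,C>0$ such that almost surely, for all large $n$:
\begin{itemize}
\item[(a)] $\#(V_n\cap B(x,t))\le C(nt^d+\log n)$ for all $x$ and $t$, and $M_n\le C_0\rr$;
\item[(b)] some point of $V_n$ has no other point within distance $c_0\rr$;
\item[(c)] $\sum_{Q\in\mathcal P}|\nu_n(Q)-\nu(Q)|\le(\#\mathcal P/n)^{1/2}+n^{-1/4}$ whenever $\mathcal P$ is the partition of $D$ by dyadic cubes of side in $[n^{-1/d},1]$, or the partition of some $D_j$ into $N^d\le n$ cells.
\end{itemize}
\end{lemma}

\begin{proof}
In each case the probability of failure is summable in $n$. For (a), apply Chernoff's bound to cubes of side $\rr$, and note that every cell is occupied when $nN^{-d}$ is a large multiple of $\log n$. The bound on $M_n$ follows because $D$ is connected.

For (b), take $cn/\log n$ disjoint balls of radius $2c_0\rr$ in $D$. For a Poisson process of intensity $n\nu$, consider the event that a given ball contains exactly one point and that this point lies in the concentric ball of half the radius. These events are independent, and have probability at least $n^{-1/2}$ if $c_0$ is small. Conditioning on a total of $n$ points multiplies probabilities by at most $C\sqrt n$.

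In (c) the sum has mean at most $(\#\mathcal P/n)^{1/2}$, and changing one point changes it by at most $2/n$. Apply the bounded differences inequality.
\end{proof}

Suppose that $\Lambda\to\infty$, and use (c) with cubes of side $s$, where $n^{-1/d}\ll s\ll\ve$. In each cube $Q$, send mass $\min\{\nu(Q),\nu_n(Q)\}$ to the sample points of $Q$, and match the remaining mass arbitrarily. Since $\nu$ has no atoms, this gives Borel maps $T_n$ and numbers $\delta_n\to0$ with
\begin{equation}\label{T}
T_{n\sharp}\nu=\nu_n,\qquad\nu\{x:|T_nx-x|>\delta_n\ve\}\to0 .
\end{equation}
We use these maps to test $TL^2$ convergence.

\subsection{Energies of smooth functions}

\begin{lemma}\label{conc}
Let $\psi\in L^1\cap L^\infty(\R^d)$ be radial and let $|H(x,y)|\le\psi((x-y)/\ve)$. Let $F$ be either $\sum_i\sum_{j\ne i}H(x_i,x_j)$ or $\sum_i|\sum_{j\ne i}H(x_i,x_j)|$. If $\Lambda\ge n^{-1/8}$, then
\[
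\PP\bigl(|F-\E F|>n\Lambda/\log n\bigr)\le C_\psi\,n^{-3/2}(\log n)^4 .
\]
\end{lemma}

\begin{proof}
Let $Z_i=\sum_{j\ne i}\psi((x_i-x_j)/\ve)$. Given $x_i$, this is a sum of independent bounded nonnegative variables with total mean at most $C\Lambda$. Hence $\|Z_i\|_{L^4}\le C(1+\Lambda)$. Resampling $x_i$ changes $F$ by at most twice the sum of the old and new values of $Z_i$. The increments of the Doob martingale of $F$ therefore have $L^4$ norm at most $C(1+\Lambda)$. Burkholder's inequality gives $\|F-\E F\|_{L^4}\le C\sqrt n\,(1+\Lambda)$, and Markov's inequality concludes the proof.
\end{proof}

Let $\mathcal R_n$ be the set of numbers $\ve=(1+1/\log n)^{-i}$, $i\ge0$, with $n\ve^d\ge n^{-1/8}$. It has $O((\log n)^2)$ elements. By the Borel--Cantelli lemma, almost surely
\begin{equation}\label{unif}
|F-\E F|\le n\Lambda/\log n\qquad\text{for all large $n$ and all }\ve\in\mathcal R_n,
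\end{equation}
for each of the following countably many choices of $H$:
\[
w(x,y),\qquad\mathbf 1_{|x-y|\le\ve},\qquad w(x,y)\Bigl(\frac{\varphi(x)-\varphi(y)}\ve\Bigr)^m .
\]
Here $m\in\{1,2\}$ and $\varphi$ is a polynomial with rational coefficients. The lemma applies because $\eta(h)(1+|h|^2)$ is bounded and integrable, by (K2) and (K3).

\begin{lemma}\label{limsup}
Almost surely, if $\ve_n\to0$ and either $\ve_n\in\mathcal R_n$ or $\Lambda\to\infty$, then $G_n(\varphi)\to\sigma_\eta G(\varphi)$ for every polynomial $\varphi$. Consequently, for every $k$,
\begin{equation}\label{upper}
\limsup_n\hl_k^{(n)}\le\sigma_\eta\lambda_k .
\end{equation}
\end{lemma}

\begin{proof}
Extend $\rho$ by zero. For a deterministic $\ve$,
\[
\E G_n(\varphi)=\frac{n-1}n\iint\eta(h)\,\frac{(\varphi(x+\ve h)-\varphi(x))^2}{\ve^2}\,\rho(x)\rho(x+\ve h)\,dx\,dh .
\]
This tends to $\sigma_\eta G(\varphi)$, by dominated convergence and the continuity of translations in $L^1$. So \eqref{unif} proves the claim for rational $\varphi$ and $\ve_n\in\mathcal R_n$. Since $\ve^{d+2}G_n(\varphi)$ is non-decreasing in $\ve$, the claim extends to all sequences with $\Lambda\to\infty$. It extends to all polynomials by polarization. Finally, $\nu_n\rightharpoonup\nu$ and polynomials are dense in $H^1(D)$, so the min-max principle gives \eqref{upper}.
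\end{proof}

The event in Theorem \ref{main} is the one on which $\nu_n\rightharpoonup\nu$, no sample point lies on the boundary of a cell, and Lemma \ref{count}, \eqref{unif}, Lemma \ref{perc} and \eqref{thirty} below hold. It does not depend on the sequence $\ve_n$.

\section{The skeleton of the graph}\label{s:skel}

\subsection{Bad cells}
Fix a chart and $N$. A cell $z$ is \emph{good} if it contains between $n\nu(z)/2$ and $2n\nu(z)$ sample points, and \emph{bad} otherwise. If $k$ given cells are all bad, then at least half of them are bad for the same reason. Chernoff's bound for their union, summed over the possible subsets, gives
\begin{equation}\label{q}
\PP(\text{$k$ given cells are all bad})\le q^k,\qquad q=4\exp(-cnN^{-d}).
\end{equation}
A \emph{cluster} $K$ is a connected component of the set of bad cells, and $|K|$ is its number of cells. Let $\delta_*\in(0,1)$ be a constant, depending only on $d$ and the charts, which is fixed in the proof of Lemma \ref{geom}.

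\begin{lemma}\label{perc}
There are $\Lambda_*,C$ such that almost surely, for all large $n$ and all $N$ with $nN^{-d}\ge\Lambda_*$, the following hold.
\begin{itemize}
\item[(a)] A connected set of $k\ge\log n$ cells contains fewer than $\delta_*k$ bad cells. In particular $|K|<\log n$ for all clusters. If $nN^{-d}\ge C\log n$, there are no bad cells.
\item[(b)] For every lattice cube $Q$ of $L^d$ sites, with $(\log n)^4\le L\le3N$,
\[
\sum_{K\cap Q\neq\emptyset}|K|^{2d+1}\le(Cq+1/\log n)L^d .
\]
\end{itemize}
\end{lemma}

\begin{proof}
At most $C^k$ connected sets of $k$ cells contain a given cell. So the first assertion of (a) fails for given $N$ and $k$ with probability at most $n(2C)^kq^{\delta_*k}$. This is at most $ne^{-5k}$ if $\Lambda_*$ is large. The last assertion of (a) follows from \eqref{q} with $k=1$.

For (b), let $X$ be the sum restricted to clusters with $|K|\le\log n$, and let $t=(\log n)^{-2d}$. For a connected set $\mathcal A$ of $k\le\log n$ cells meeting $Q$, put
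\[
a_{\mathcal A}=\exp(tk^{2d+1})-1\le tk^{2d+1}e^k .
\]
Expand $e^{tX}=\prod_K(1+a_K)$. Distinct clusters are disjoint, so \eqref{q} gives
\[
\E e^{tX}\le\prod_{\mathcal A}\bigl(1+a_{\mathcal A}q^{|\mathcal A|}\bigr)\le\exp\Bigl(tL^d\sum_{k\ge1}(Cq)^kk^{2d+1}\Bigr)\le\exp(CqtL^d).
\]
Thus $X>(Cq+1/\log n)L^d$ has probability at most $\exp(-(\log n)^{2d-1})$. Only polynomially many pairs $(N,Q)$ matter, and the Borel--Cantelli lemma applies.
\end{proof}

\subsection{Holes}
For the rest of this section and in Section \ref{s:suff}, $\ve\to0$, $\Lambda\to\infty$ and $n$ is large. In the chart $\Psi_j$ let $N$ be the least power of two with $N\ge2\sqrt d\operatorname{Lip}(\Psi_j)/(t_0\ve)$. Then $N\asymp1/\ve$ and $q\to0$. Good cells contain $\asymp\Lambda$ points, and $w(x,y)\ge\be(0)/2$ whenever $x,y$ lie in equal or adjacent cells. For a dense sequence there are no clusters. For a sparse one, $N\gg\log n$.

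Identify cells with closed cubes in $[0,1]^d$. A cluster $K$ lies in a box whose sides are at most $|K|$ cells long. The complement of this box is connected, because $d\ge2$. Let $O_K$ be the component of $[0,1]^d\setminus K$ that contains it. The \emph{hole} of $K$ is $\hat K=[0,1]^d\setminus O_K$, which consists of at most $|K|^d$ cells. Let $\rim K$ be the set of cells that are not in $\hat K$ but touch it. These cells touch $K$, so there are at most $3^d|K|$ of them.

The cube is unicoherent: two closed connected sets that cover it have connected intersection \cite[Section 9.1]{Pen}. Applied to $\hat K$ and $\overline{O_K}$, this shows that $\rim K$ is connected.

Two holes are nested or disjoint. Indeed, let $K\ne K'$. If $K'\subset\hat K$, then the connected set $\overline{O_K}$ misses $K'$ and meets $O_{K'}$. It therefore lies in $O_{K'}$, and $\hat K'\subset\hat K$. The case $K\subset\hat K'$ is symmetric. In the remaining case the connected set $\hat K$ misses $K'$ and meets $O_{K'}$, so it lies in $O_{K'}$.

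A cell is \emph{solid} if it belongs to no hole. Solid cells are good. Maximal holes do not touch each other, so their rims consist of solid cells. Let $S_j$ be the set of sample points in the solid cells of the chart $\Psi_j$. The \emph{skeleton} is $S=\bigcup_jS_j$. For a dense sequence $S=V_n$. Put $\ell=\ve(\log n)^5$.

\begin{lemma}\label{geom}
The fraction of solid cells tends to one, and $\nu_n(D_j\setminus S_j)\to0$. For a sparse sequence the following also hold.
\begin{itemize}
\item[(a)] $\#(S_j\cap B(x,t))\ge cnt^d$ for $x\in D_j$ and $\ell\le t\le\diam D$.
\item[(b)] If $x\in D_j$ and $t\ge\ell$, then any two points of $S_j\cap B(x,t)$ are joined in $S_j\cap B(x,Ct)$ by a path of at most $C(t/\ve)^d$ edges, each with $w\ge\be(0)/2$.
\item[(c)] The set $V_n\cap D_j$ can be partitioned into classes of diameter at most $\ell$, so that $|x-y|\ge\dist(x,S_j)$ whenever $x$ and $y$ are in different classes.
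\end{itemize}
\end{lemma}

\begin{proof}
By Lemma \ref{perc}(b) with $L=N$, the holes contain $o(N^d)$ cells. Lemma \ref{count}(c) then shows that they contain $o(n)$ sample points.

(a) The ball contains a cube of $L^d$ cells with $L\asymp t/\ve$. A hole meeting this cube comes from a cluster meeting the concentric cube of side $3L$. By Lemma \ref{perc}(b), at least half of the $L^d$ cells are solid.

(b) Follow the straight segment between the two points in the chart. Replace each passage through a maximal hole by a path in its rim, erase loops, and choose a sample point in each cell.

(c) Link two distinct points $x,y\in V_n\cap D_j$ if
\[
|x-y|<\max\{\dist(x,S_j),\dist(y,S_j)\},
\]
and take the connected components as classes. Only the bound on their diameter needs proof. Points of $S_j$ have no links. A point $x$ in a maximal hole $\hat K$ satisfies $\dist(x,S_j)\le C|K|/N$. So two points of one class lie in the first and last of a sequence of distinct maximal holes $\hat K_1,\dots,\hat K_m$, in which $K_i$ can be joined to $K_{i+1}$ by a path of at most $C(|K_i|+|K_{i+1}|)$ cells.

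These clusters and paths form a connected set of at most $C'\sum|K_i|$ cells, of which at least $\sum|K_i|$ are bad. Here $C'$ depends only on $d$ and the charts, and we take $\delta_*=1/C'$. By Lemma \ref{perc}(a) the set has fewer than $\log n$ cells. The two points are therefore within distance $C\ve\log n\le\ell$.
\end{proof}

\subsection{Extension from the skeleton}
Let $u:V_n\to\R$. On a solid cell let $\bar u$ be the mean of $u$ over the sample points of that cell. On a maximal hole let $\bar u$ be its value on one chosen cell of the rim. Put
\[
p=\frac{2d}{d+1},\qquad p^*=\frac{2d}{d-1}>2 .
\]

\begin{lemma}\label{ext}
If $\|u\|_{\nu_n}^2+G_n(u)\le1$, then
\begin{equation}\label{bar}
\frac1n\sum_{x\in S_j}(u(x)-\bar u(x))^2\le C\ve^2,\qquad\frac1n\sum_{x\in S_j}|\bar u(x)|^{p^*}\le C .
\end{equation}
Moreover there is $U$ with $\|U\|_{W^{1,p}(D_j)}\le C$ and $\|\omega\|_{L^p(D_j)}\le C\ve$. Here $\omega(x)$ is the maximum of $|U(x)-\bar u(z)|$ over the cells $z$ equal or adjacent to the cell of $x$.
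\end{lemma}

\begin{proof}
Within a solid cell $z$ all weights are bounded below, so $\sum_{x\in z}(u-\bar u)^2\le C\cE(u;z)/\Lambda$. Since $\cE(u)\le n\Lambda\ve^2$, the first bound follows.

For a solid cell $z$ let $b(z)$ be the sum of $(\bar u(z)-\bar u(z'))^2$ over the adjacent solid cells $z'$. By Jensen's inequality,
\[
\sum_zb(z)\le C\Lambda^{-2}\cE(u)\le CN^{d-2}.
\]
For any cell let $g(z)=\max|\bar u(z)-\bar u(z')|$, the maximum being over all adjacent cells. The rim of a maximal hole $\hat K$ is connected. So the squared jump of $\bar u$ between $\hat K$ and a cell of its rim is at most $C|K|\sum_{z\in\rim K}b(z)$, and at most $C|K|$ adjacent pairs carry such a jump. Each cell lies in boundedly many rims. Since $(1+p/2)/(1-p/2)=2d+1$, H\"older's inequality and Lemma \ref{perc}(b) give
\begin{align*}
\sum_zg(z)^p&\le\sum_zb(z)^{p/2}+C\sum_K|K|^{1+p/2}\Bigl(\sum_{z\in\rim K}b(z)\Bigr)^{p/2}\\
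&\le C\Bigl(N^d+\sum_K|K|^{2d+1}\Bigr)^{1-p/2}\Bigl(\sum_zb(z)\Bigr)^{p/2}\le CN^{d-p}.
\end{align*}
That is, $\|g\|_{L^p}\le C/N$.

Assign to each vertex of the grid the average of $\bar u$ over the cubes containing it, and let $U\circ\Psi_j$ be the multilinear interpolant. Then $N^{-1}|\nabla U|+\omega\le Cg$, which bounds $\nabla U$ and $\omega$. On the solid cells, which fill at least half of the cube, $\bar u$ is bounded in $L^2$. Poincar\'e's inequality therefore bounds $U$ in $W^{1,p}$, and Sobolev's inequality bounds it in $L^{p^*}$.

Finally, $g$ is constant on cells and $1/p-1/p^*=1/d$, so $\|g\|_{L^{p^*}}\le CN\|g\|_{L^p}\le C$. Hence $\|\bar u\|_{L^{p^*}}\le C$. This gives the second bound in \eqref{bar}, because a solid cell contains at most $CnN^{-d}$ points.
\end{proof}

\section{Convergence of the spectra}\label{s:suff}

In this section $u_n$ is a sequence with $\sup_n(\|u_n\|^2_{\nu_n}+G_n(u_n))<\infty$. By \eqref{bar} and H\"older's inequality, $u_n^2$ is uniformly integrable on the skeleton. That is, for any weights $m_n$,
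\begin{equation}\label{UI}
0\le m_n\le C,\quad\sum_{s\in S}m_n(s)=o(n)\quad\Longrightarrow\quad\sum_{s\in S}m_n(s)u_n(s)^2=o(n).
\end{equation}

\subsection{Liminf inequality}

\begin{proposition}\label{liminf}
The sequence $u_n\circ T_n$ is precompact for convergence in measure. If it converges to $v$ along a subsequence, then $v\in H^1(D)$ and $\sigma_\eta G(v)\le\liminf G_n(u_n)$ along that subsequence.
\end{proposition}

\begin{proof}
Fix a chart and let $U_n$ be given by Lemma \ref{ext}. Let $\Omega_n$ be the set of $x\in D_j$ with $|T_nx-x|\le\delta_n\ve$ and $T_nx\in S_j$. By \eqref{T} and Lemma \ref{geom}, $|D_j\setminus\Omega_n|\to0$. Define $v_n=u_n\circ T_n$ on $\Omega_n$, and $v_n=U_n$ on the rest of $D_j$. For $x\in\Omega_n$, the points $x$ and $T_nx$ lie in equal or adjacent cells. Lemma \ref{ext} therefore gives
\begin{equation}\label{close}
\|v_n-U_n\|_{L^p(D_j)}\le C\ve .
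\end{equation}
Precompactness follows from Rellich's theorem. If $u_n\circ T_n\to v$ in measure, then $v_n\to v$ in $L^p(D_j)$ and $v\in W^{1,p}(D_j)$.

Let $O$ be an open cube with closure in $D_j$ and let $R>0$. On $O\times B(0,R)$ set
\begin{align*}
g_n(x,h)&=\bigl(v_n(x+\ve h)-v_n(x)\bigr)/\ve,\\
a_n(x,h)&=\mathbf 1_{\Omega_n}(x)\mathbf 1_{\Omega_n}(x+\ve h)\,\be(|h|+2\delta_n)\,\rho(x)\rho(x+\ve h).
\end{align*}
By \eqref{close}, $g_n$ is bounded in $L^p$. It converges to $\nabla v(x)\cdot h$ in distributions, hence weakly in $L^p$. The functions $a_n$ are bounded and converge in measure to $\eta(h)\rho(x)^2$. So $\sqrt{a_n}\,g_n$ converges weakly in $L^1$, and
\[
\liminf_n\iint a_ng_n^2\ge\int_O\int_{B(0,R)}\eta(h)(\nabla v\cdot h)^2\rho^2\,dh\,dx .
\]
On the other hand,
\[
G_n(u_n)=\ve^{-d-2}\iint w(T_nx,T_ny)\bigl(u_n(T_nx)-u_n(T_ny)\bigr)^2d\nu(x)\,d\nu(y).
\]
By (K2), the part of this integral with $x\in O$ is at least $\iint a_ng_n^2$. Add these inequalities over finitely many disjoint cubes, each contained in some chart. Then let the cubes exhaust $D$ and let $R\to\infty$. This proves the inequality and shows that $\nabla v\in L^2$. By Fatou's lemma $v\in L^2$.
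\end{proof}

\subsection{Compactness}

\begin{proposition}\label{compact}
If $\mu_n\to\infty$, or if the sequence $\ve_n$ is dense, then $u_n$ is precompact in $TL^2$.
\end{proposition}

\begin{proof}
It suffices to prove that
\begin{equation}\label{goal}
\sum_{x\in V_n\setminus S}u_n(x)^2=o(n).
\end{equation}
Indeed, \eqref{goal} and \eqref{UI} make $u_n^2\circ T_n$ uniformly integrable, and Vitali's theorem together with Proposition \ref{liminf} gives the claim. For a dense sequence the sum is empty, so assume that the sequence is sparse. We write $u=u_n$, and recall that $\cE(u)\le Cn\theta$ and $\#(V_n\setminus S)=o(n)$.

Split $w=w'+w''$, where $w'=\min\{w,\be(\ell/\ve)\}$. Then $w''(x,y)=0$ for $|x-y|\ge\ell$. Let
\[
\phi=n\int_{B(0,\diam D)}\min\{\be(|h|/\ve),\be(\ell/\ve)\}\,dh .
\]
The nonempty superlevel sets of the integrand are balls of radius at least $\ell$. By the layer-cake formula and Lemmas \ref{count}(a) and \ref{geom}(a),
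\begin{equation}\label{far}
c\phi\le\sum_{s\in S}w'(x,s)\le\sum_{y\in V_n}w'(x,y)\le C\phi\qquad(x\in V_n).
\end{equation}
Passing to a subsequence, we may assume that $\phi/\theta$ either tends to infinity or is bounded.

\medskip\noindent\textbf{Case 1: $\phi/\theta\to\infty$.}
Multiply $u(x)^2\le2(u(x)-u(s))^2+2u(s)^2$ by $w'(x,s)/\phi$ and sum over $x\notin S$ and $s\in S$. This gives
\[
\sum_{x\notin S}u(x)^2\le\frac{C\cE(u)}\phi+C\sum_{s\in S}m(s)u(s)^2,\qquad m(s)=\frac1\phi\sum_{x\notin S}w'(x,s).
\]
The first term is $o(n)$. By \eqref{far}, $m\le C$ and $\sum m=o(n)$, so \eqref{UI} applies to the second.

\medskip\noindent\textbf{Case 2: $\phi=O(\theta)$.}
Let $\cE''$ be the energy with weights $w''$. By \eqref{far}, $\cE(f)\le\cE''(f)+C\phi\sum f^2$. Since $\mu_n\to\infty$, for large $n$
\begin{equation}\label{local}
\cE''(f)\ge\tfrac14\mu_n\theta\sum f^2\qquad\text{whenever }\#\supp f\le(\log n)^A .
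\end{equation}
Put $R=\ve(\log n)^{3d+6}$ and let $a$ range over a maximal $R$-separated subset of $D$. The balls $B_a=B(a,R)$ cover $D$, and their dilates by any fixed factor have bounded overlap. For each $a$ choose $j$ with $D\cap B(a,r_0)\subset D_j$, and set
\[
c_a=\max_{S_j\cap B(a,5R)}|u|,\qquad b_a=\min_{S_j\cap B_a}|u|,\qquad f=(|u|-c_a)_+ .
\]
Choose a representative in each class of Lemma \ref{geom}(c), and write $x^*$ for the representative of the class of $x$. Define
\[
\chi(x)=\min\bigl\{1,(3-|x^*-a|/R)_+\bigr\}\quad\text{on }V_n\cap D_j,
\]
and $\chi=0$ elsewhere. Then $\chi=1$ on $B_a$ and $\chi=0$ outside $B(a,3R+\ell)$. Its support has at most $CnR^d\le C(\log n)^{A-1}$ points, so \eqref{local} applies to $\chi f$.

Only pairs in $B(a,4R)$ contribute to $\cE''(\chi f)$. For $x$ in this ball let $s(x)$ be a nearest point of $S_j$. By Lemma \ref{geom}(a) it lies in $B(a,5R)$, so $f(s(x))=0$. If $\chi(x)\ne\chi(y)$, then $x$ and $y$ are in different classes, and so $|x-y|\ge|x-s(x)|$. Consequently
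\[
w''(x,y)f(x)^2(\chi(x)-\chi(y))^2\le(3\ell/R)^2\,w(x,s(x))\bigl(f(x)-f(s(x))\bigr)^2 .
\]
For each $x$, the left side is nonzero for at most $Cn\ell^d$ points $y$. Moreover $(\ell/R)^2n\ell^d\le(\log n)^{-d}$. Write
\[
\chi(x)f(x)-\chi(y)f(y)=\chi(y)(f(x)-f(y))+f(x)(\chi(x)-\chi(y))
\]
and use $|f(x)-f(y)|\le|u(x)-u(y)|$. We obtain $\cE''(\chi f)\le C\cE(u;B(a,5R))$, and \eqref{local} yields
\[
\sum_{x\in B_a}f(x)^2\le\frac{C\,\cE(u;B(a,5R))}{\mu_n\theta}.
\]

By Lemma \ref{geom}(b), $(c_a-b_a)^2\le(\log n)^C\cE(u;B(a,CR))$. Also $|u|\le f+(c_a-b_a)+b_a$, and $B_a$ contains at most $(\log n)^A$ sample points. Summing over $a$ gives
\[
\sum_{x\notin S}u(x)^2\le\frac{C\cE(u)}{\mu_n\theta}+(\log n)^C\cE(u)+3\sum_a\#(B_a\cap V_n\setminus S)\,b_a^2 .
\]
The first two terms are $o(n)$, because $\mu_n\to\infty$ and $\theta=n^{-2/d+o(1)}$. In the last term, bound $b_a^2$ by the mean of $u^2$ over $S_j\cap B_a$. This produces $3\sum_Sm\,u^2$, where $\sum m\le C\#(V_n\setminus S)$ and, by Lemmas \ref{count}(a) and \ref{geom}(a), $m\le C$. Now \eqref{UI} completes the proof of \eqref{goal}.
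\end{proof}

\subsection{Convergence of eigenvalues, eigenprojections and clusters}\label{s:spec}
We prove that (iii) implies (ii) in Theorem \ref{main}. Let $u_1^n,\dots,u_k^n$ be orthonormal eigenvectors for $\lambda_1^{(n)},\dots,\lambda_k^{(n)}$. Their energies are bounded by \eqref{upper}, so they are precompact by Proposition \ref{compact}. Along a further subsequence of any given one, they converge in $TL^2$ to orthonormal functions $u_1,\dots,u_k$. Proposition \ref{liminf} gives, for $c\in\R^k$,
\[
\sigma_\eta G\Bigl(\sum_ic_iu_i\Bigr)\le\liminf_n\sum_ic_i^2\hl_i^{(n)} .
\]
By the min-max principle $\sigma_\eta\lambda_k\le\liminf\hl_k^{(n)}$, which with \eqref{upper} proves (S1). It also follows that $G(u_i)\le\lambda_i$ for each $i$. Since the $u_i$ are orthonormal, induction on $i$ shows that $u_i$ is an eigenfunction for $\lambda_i$. This proves (S2). Statement (S3) follows by expanding the projections in these convergent bases.

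For (S4) we use two deterministic facts \cite[Theorem 1.8 and Lemma 2.10]{GTS}. Suppose that probability measures on $\R^k$ converge in the quadratic Wasserstein distance to a measure $\pi$ with at least $k$ points in its support. Then their optimal $k$-means centers are precompact, and every limit is optimal for $\pi$. Moreover, for centers that are optimal for $\pi$, two distinct Voronoi cells intersect in a $\pi$-null set.

Apply this to $(u_1^n,\dots,u_k^n)_\sharp\nu_n$. The limit $\pi=(u_1,\dots,u_k)_\sharp\nu$ has at least $k$ points in its support, because the $u_i$ are linearly independent. Along a further subsequence the centers converge and $u_i^n\circ T_n\to u_i$ almost everywhere. Hence $\mathbf 1_{P_i^n}\circ T_n\to\mathbf 1_{P_i}$ almost everywhere, which proves (S4).

This argument used $\mu_n\to\infty$ only to obtain precompactness of eigenvectors. It therefore proves two further facts. First, (S1)--(S4) hold for every dense sequence. Second, if $\Lambda\to\infty$, then (S2) implies (S1).

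\section{Necessity of the conditions}\label{s:nec}

The next two propositions show that (i) implies (iii). With Section \ref{s:spec}, they complete the proof of Theorem \ref{main}.

\begin{proposition}\label{nec1}
If $\Lambda\not\to\infty$, then $\liminf\hl_2^{(n)}<\sigma_\eta\lambda_2$.
\end{proposition}

\begin{proof}
We use that $\hl_2^{(n)}\le G_n(u)/\Var_{\nu_n}(u)$ for nonconstant $u$. After passing to a subsequence, one of two cases occurs.

\medskip\noindent\textbf{Case 1: $n^{-1/8}\le\Lambda\le\Lambda_0<\infty$.}
Since $\ve^{d+2}\hl_2^{(n)}$ is non-decreasing in $\ve$, we may assume that $\ve\in\mathcal R_n$. Let $\varphi$ be a nonconstant polynomial with rational coefficients, and put
\[
H(x,y)=w(x,y)\frac{\varphi(x)-\varphi(y)}\ve,\qquad F=\sum_i\Bigl|\sum_{j\ne i}H(x_i,x_j)\Bigr| .
\]
In the rest of this case, $c$ and $C$ may depend on $\Lambda_0$ but not on $\varphi$, and expectations are taken with $\ve$ frozen.

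Fix $x\in D$ with $\nabla\varphi(x)\neq0$. Let $Z=\sum_{j=2}^nH(x,x_j)$, and let $Y$ be the difference of two independent copies of $Z$. We have $\E H(x,x_2)=O(\ve^d)$. By dominated convergence, for $m=2,4$ and small $\ve$,
\[
\E H(x,x_2)^m\asymp\ve^d|\nabla\varphi(x)|^m,
\]
with constants independent of $x$ and $\varphi$. Hence $\E Y^2\ge c\Lambda|\nabla\varphi(x)|^2$ and $\E Y^4\le C\Lambda|\nabla\varphi(x)|^4$. By H\"older's inequality,
\[
2\,\E|Z|\ge\E|Y|\ge(\E Y^2)^{3/2}(\E Y^4)^{-1/2}\ge c\Lambda|\nabla\varphi(x)| .
\]
Fatou's lemma and \eqref{unif} now give $\liminf F/(n\Lambda)\ge c\|\nabla\varphi\|_{L^1(D)}$.

Let $g(x_i)$ be the sign of $\sum_{j\ne i}H(x_i,x_j)$, and let $u=\varphi-\tau\ve g$ with $\tau>0$. By \eqref{unif}, $\cE(g)\le2\sum_{i\ne j}w(x_i,x_j)\le Cn\Lambda$. Therefore
\[
\cE(u)=\cE(\varphi)-2\tau\ve^2F+\tau^2\ve^2\cE(g)\le\cE(\varphi)-2\tau\ve^2F+C\tau^2n\theta .
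\]
Also $\Var_{\nu_n}(u)\to\Var_\nu(\varphi)$. Using Lemma \ref{limsup} and optimizing in $\tau$, we get
\[
\limsup_n\hl_2^{(n)}\le\frac{\sigma_\eta G(\varphi)-c\|\nabla\varphi\|_{L^1(D)}^2}{\Var_\nu(\varphi)} .
\]
Now let $\varphi$ tend in $H^1(D)$ to a unit eigenfunction for $\lambda_2$.

\medskip\noindent\textbf{Case 2: $\Lambda<n^{-1/8}$.}
Define $r$ by $nr^d=n^{-1/10}$, so that $r/\ve\to\infty$. Join sample points at distance at most $r$. The expected number of connected sets of $31$ points is at most $Cn(nr^d)^{30}=Cn^{-2}$. So almost surely, for large $n$,
\begin{equation}\label{thirty}
\text{every component of this graph has at most $30$ points.}
\end{equation}
Choose one point in each component, and let $u(x)$ be the first coordinate of the point chosen in the component of $x$. Then $u(x)=u(y)$ if $|x-y|\le r$, and $|u(x)-u(y)|\le61|x-y|$ otherwise. The variance of $u$ has a positive limit.

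By \eqref{unif}, for all $t\ge r$ at most $Cn^2t^d$ pairs are within distance $t$. Summing over dyadic distances gives
\[
\cE(u)\le Cn^2\sum_{i\ge0}\be(2^ir/\ve)(2^ir)^{d+2}\le Cn\theta\int_{r/(2\ve)}^\infty\be(t)t^{d+1}\,dt=o(n\theta).
\]
Thus $\hl_2^{(n)}\to0$.
\end{proof}

\begin{proposition}\label{nec2}
If $\Lambda\to\infty$ and {\rm(S1)} holds, then $\mu_n\to\infty$.
\end{proposition}

\begin{proof}
Otherwise, along a subsequence there are unit vectors $f_n$ with $G_n(f_n)\le\kappa<\infty$ and $\#\supp f_n\le(\log n)^A$. Let $\varphi$ be a polynomial. Clearly $\langle f_n,\varphi\rangle_{\nu_n}\to0$. By Lemma \ref{count}(a), (K3) and a dyadic sum,
\[
\sum_yw(x,y)|x-y|^2/\ve^2\le C(\Lambda+\log n)\qquad(x\in V_n).
\]
So the edges meeting $\supp f_n$ contribute at most $C_\varphi(\log n)^A(\Lambda+\log n)/(n\Lambda)=o(1)$ to $G_n(\varphi)$. By the Cauchy--Schwarz inequality, $f_n$ and $\varphi$ are asymptotically orthogonal for $G_n$ as well.

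Apply the min-max principle to the span of $f_n$ and of $k$ polynomials that approximate the first $k$ eigenfunctions in $H^1(D)$. With Lemma \ref{limsup} this gives
\[
\limsup_n\hl_{k+1}^{(n)}\le\max\{\kappa,\sigma_\eta\lambda_k\}.
\]
This contradicts (S1) once $k$ is chosen so that $\lambda_{k+1}>\lambda_k$ and $\sigma_\eta\lambda_k>\kappa$.
\end{proof}

\section{Explicit criteria}\label{s:explicit}

Dense sequences satisfy (S1)--(S4), by Section \ref{s:spec}. In proving that a condition is sufficient we may therefore assume that the sequence is sparse.

\subsection{Sharp thresholds}
The upper bound in \eqref{trap} is obtained from functions supported on one vertex. For the lower bound, let $f$ be supported on $k<n$ vertices. Each of them is joined to a zero of $f$ by at most $k$ edges of the minimal spanning tree. Hence $\max f^2\le k\,\cE(f)/\be(M_n/\ve)$, and $\sum f^2\le k^2\cE(f)/\be(M_n/\ve)$.

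\begin{proof}[Proof of Corollary \ref{cor}]
(a) If $\Lambda\to\infty$, then $\be(M_n/\ve)\ge c\exp(-C\log n/\Lambda)=n^{-o(1)}$ by Lemma \ref{count}(a). Since $\theta=n^{-2/d+o(1)}$, the bound \eqref{trap} gives $\mu_n\to\infty$.

If $\be$ has no lower bound of the stated form, there are $t_i\to\infty$ such that $t_i^{-d}\log(1/\be(t_i))\to\infty$, the value $\infty$ being allowed. Passing to a subsequence, choose increasing integers $n_i$ with
\[
t_i^d\ll\log n_i\le\tfrac13\log(1/\be(t_i)).
\]
For $n=n_i$ put $\ve_n=c_0\rr/t_i$, and for other $n$ put $\ve_n=\rr$. Then $\Lambda\to\infty$. For $n=n_i$, the point given by Lemma \ref{count}(b) has $\sum_{y\ne x}w(x,y)\le n^{-2}$, whereas $\theta\ge n^{-1}$. So $\mu_{n_i}\to0$.

(b) If the graph is disconnected infinitely often, then $\lambda_2^{(n)}=0$ infinitely often and (S1) fails. If it is connected, then $\be(M_n/\ve)>0$, hence $\be(M_n/\ve)\ge c$. By (K3) the kernel has compact support, so $\ve\ge cM_n\ge c\rr$. Thus $\Lambda\to\infty$, and \eqref{trap} gives $\mu_n\to\infty$.

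(c) Let $L_n$ be the largest distance from a sample point to its nearest neighbor. Under the present assumptions, Penrose's strong laws \cite[Chapters 7 and 13]{Pen} state that $nL_n^d/\log n$ and $nM_n^d/\log n$ both tend to $c_*$ almost surely. We may assume that $\Lambda\to\infty$. For a kernel with support $[0,1]$, above the threshold $\be(M_n/\ve)$ is bounded below, and below the threshold there is an isolated vertex infinitely often.

For $\be(t)=e^{-t^\alpha}$, both $(L_n/\ve)^\alpha$ and $(M_n/\ve)^\alpha$ equal
\[
(1+o(1))\,\frac2d\,\bigl(\Lambda_n^*/\Lambda\bigr)^{\alpha/d}\log n .
\]
Above the threshold, $\be(M_n/\ve)\ge n^{-2/d+c}$. Below it, along a subsequence $\be(L_n/\ve)\le n^{-2/d-c}$. For a large fixed $s$, the point $x$ realizing $L_n$ then satisfies
\[
\sum_{y\ne x}w(x,y)\le C_s\log n\;\be(L_n/\ve)+n\,\be(L_n/\ve)^{s^\alpha}=o(\theta).
\]
In both cases \eqref{trap} and Theorem \ref{main} conclude the proof.
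\end{proof}

\subsection{Isolated groups of points}
From now on $\rho$ is uniformly continuous. The next lemma says that a small group of points isolated at the connectivity scale is very tightly packed. For smooth domains, estimates of this kind are due to Penrose \cite[Chapter 13]{Pen}; see also \cite{PY}. We give a proof that uses only (D2). We repeatedly use the following fact. Given $k$ of the sample points and a set $E$ determined by them, the other points avoid $E$ with probability at most $e^ke^{-n\nu(E)}$.

Let $e$ be a direction given by (D2) near two close points $x\ne y$ of $D$, and suppose that $(y-x)\cdot e\ge0$. For small $r$ define the crescent
\[
Z=\bigl((y+\Gamma_e)\cap B(y,r)\bigr)\setminus B(x,r)\subset D .
\]
Then
\begin{equation}\label{cres}
|Z|\ge c\,r^{d-1}\min\{|x-y|,r\}.
\end{equation}
To see this, let $v=(y-x)/|y-x|$ and fix a small $\beta>0$. The unit vectors $\xi$ within $\beta/4$ of $(e+\beta v)/|e+\beta v|$ are directions of $\Gamma_e$ and satisfy $\xi\cdot v\ge\beta/4$. For these, $|y+s\xi-x|\ge s+\beta|x-y|/4$. So $y+s\xi\in Z$ whenever $\max\{r/2,\,r-\beta|x-y|/4\}<s<r$.

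\begin{lemma}\label{sep}
Let $r\asymp\rr$ be deterministic, with $I_n(r)\le(\log n)^C$, and put $\varrho=r(\log n)^{-3/4}$. With probability tending to one, every nonempty $X\subset V_n$ with
\[
\diam X\le r(\log n)^A,\qquad\dist(X,V_n\setminus X)\ge r
\]
has diameter at most $\varrho$.
\end{lemma}

\begin{proof}
Suppose that $X$ violates the claim. Choose a direction $e$ given by (D2) near $X$; there are finitely many possibilities. Call $z\cdot e$ the depth of $z$. Let $x$ be a point of $X$ of least depth, let $y$ be a point of $X$ farthest from $x$, and let $t=|x-y|>\varrho/2$. Fix a small $\delta>0$.

\medskip\noindent\textbf{Case 1: $t\le\delta r$.}
The set $E=(B(x,r)\cup Z)\setminus\overline{B(x,t)}$ contains no sample point. By \eqref{cres}, if $\delta$ is small,
\[
\nu(E)\ge\nu(B(x,r))+ctr^{d-1}-Ct^d\ge\nu(B(x,r))+c(\log n)^{1/4}/n .
\]
The expected number of such pairs $(x,y)$ is at most $CI_n(r)\log n\,\exp(-c(\log n)^{1/4})$, which tends to zero.

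\medskip\noindent\textbf{Case 2: $t>\delta r$.}
Divide $\R^d$ by a fixed grid into columns parallel to $e$, whose cross-sections are cubes of side $\gamma r$. The small constant $\gamma$ is chosen below. Consider only the columns meeting $B(x,r)\cup B(y,r)$. Their number is at most a constant $k=k(\gamma)$. Call a column occupied if it meets $X$. Let $E$ be the union of the following sets:
\begin{itemize}
\item the part of $B(x,r)\cap D$ that is less deep than $x$;
\item in each unoccupied column, the part of $(B(x,r)\cap D)\cup Z$ in that column;
\item in each occupied column, with deepest point $y'\in X$, the points $z$ of the column with $C_1\gamma r<(z-y')\cdot e<(1-C_1\gamma)r$.
\end{itemize}
For a suitable $C_1=C_1(d,\alpha_0)$, the last set lies in $(y'+\Gamma_e)\cap B(y',r)$. So $E\subset D$, the set $E$ misses $X$, and each of its points is at distance less than $r$ from $X$. Hence $E$ contains no sample point.

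Take a line $J$ parallel to $e$ in one of the columns, at distance $s$ from $x$. Consider the difference of lengths $|J\cap E|-|J\cap B(x,r)\cap D|$. In an unoccupied column it equals $|J\cap Z|$. In an occupied column it is at least
\[
(1-2C_1\gamma)r-\sqrt{(r^2-s^2)_+}\ge\frac{\min\{s,r\}^2}{2r}-2C_1\gamma r .
\]
Since $|J\cap Z|\le r$, integration over the lines gives
\[
|E|-|B(x,r)\cap D|\ge\int_Z\frac{\min\{s,r\}^2}{2r^2}\,dz-C\gamma r^d .
\]
By \eqref{cres}, $|Z|\ge c\delta r^d$, while the part of $Z$ with $s\le\beta r$ has volume at most $C\beta^{d-1}r^d$ for every $\beta>0$. The integral is therefore at least $c(\delta)r^d$. Now fix $\gamma$ small. Since $|E|\le Cr^d$ and $\rho$ is uniformly continuous, $\nu(E)\ge\nu(B(x,r))+cr^d$ for large $n$.

The set $E$ is determined by $e$, by $x$, and by at most $k+1$ further sample points within distance $r(\log n)^A$ of $x$. The expected number of such tuples for which $E$ has this much mass and is empty is at most $(\log n)^CI_n(r)n^{-c}$, which tends to zero.
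\end{proof}

\subsection{The integral test}

\begin{proof}[Proof of Theorem \ref{test}]
Theorem \ref{main} applies along subsequences. It shows that (S1) holds in probability if and only if $\Lambda\to\infty$ and $\mu_n\to\infty$ in probability, and it gives the last assertion. So we assume that $\Lambda\to\infty$, and prove that $\mu_n\to\infty$ in probability if and only if $I_n(r_n)\to0$. We use that $r_n\ge t_0\ve$, and that
\begin{equation}\label{I}
ne^{-Cnr^d}\le I_n(r)\le ne^{-cnr^d}\qquad(r\le\diam D).
\end{equation}

\medskip\noindent\textbf{Step 1: sufficiency.}
Suppose that $I_n(r_n)\to0$ and that the sequence is sparse. Put $\kappa_n=(\log n)^{2A+1}$. For $1\le\kappa\le\kappa_n$ let
\[
r(\kappa)=\ve\sup\{t:\be(t)>\kappa\theta\}.
\]
Edges shorter than $r(\kappa)$ have $w>\kappa\theta$. Apply (K4) with $s^a=\log\theta/\log(\kappa\theta)$. Since $\log(1/\theta)\asymp\log n$, this gives
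\[
r(\kappa)\le r_n\le\Bigl(1+\frac{C\log\kappa}{\log n}\Bigr)r(\kappa).
\]
If $r_n>2C_0\rr$, then $M_n<r(\kappa_n)$, and \eqref{trap} gives $\mu_n\ge\log n$. By \eqref{I} we may therefore assume that $r_n\asymp\rr$. Comparing the masses of concentric balls, we then obtain
\[
I_n(r(\kappa))\le\kappa^CI_n(r_n).
\]

Let $r=r(\kappa_n)$, so that $I_n(r)\le(\log n)^C$. Fix $\kappa\ge1$ and let $r'=r(\kappa)$, so that $r\le r'\le2r$ and $I_n(r')\to0$. Let $\varrho$ be as in Lemma \ref{sep}, and note that $n\varrho^d\le C(\log n)^{-1/2}$. With probability tending to one, the conclusion of Lemma \ref{sep} holds, and every $x\in V_n$ has the following two properties.
\begin{itemize}
\item The annulus $B(x,r')\setminus\overline{B(x,\varrho)}$ contains a sample point. Indeed, the expected number of exceptions is at most $CI_n(r')$.
\item If $B(x,r)\setminus\overline{B(x,\varrho)}$ contains no sample point, then $\overline{B(x,\varrho)}$ contains at most $j_0$. Indeed, the expected number of exceptions is at most $C_{j_0}I_n(r)(\log n)^{-j_0/2}$. This tends to zero for a large $j_0$ independent of $\kappa$.
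\end{itemize}

Let $f$ be supported on at most $(\log n)^A$ vertices. Join points at distance less than $r$, and call a component an \emph{island} if it is contained in $\supp f$. A point of $\supp f$ outside the islands is joined to a zero of $f$ by at most $(\log n)^A$ edges with $w>\kappa_n\theta$. Hence
\begin{equation}\label{main-land}
\sum_{y\text{ in no island}}f(y)^2\le\frac{\cE(f)}{\theta\log n}.
\end{equation}

By Lemma \ref{sep}, each island has diameter at most $\varrho$, and so has at most $j_0$ points. Distinct islands are more than $2r'$ apart, since otherwise their union would contradict the same lemma. For each island $X$ choose $x\in X$ and a sample point $y\in B(x,r')\setminus\overline{B(x,\varrho)}$. Then $y$ lies in no island, and different islands give different points $y$. The edge $\{x,y\}$ and all edges within $X$ have $w>\kappa\theta$. Therefore
\[
\sum_{x'\in X}f(x')^2\le3j_0\Bigl(\frac{\cE(f;X\cup\{y\})}{\kappa\theta}+f(y)^2\Bigr).
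\]
Summing over the islands and using \eqref{main-land}, we get $\sum f^2\le Cj_0\cE(f)/(\kappa\theta)$. So $\mu_n\ge c\kappa/j_0$ with probability tending to one, and $\kappa$ is arbitrary.

\medskip\noindent\textbf{Step 2: necessity.}
Suppose that $I_n(r_n)\ge\iota>0$ along a subsequence. By \eqref{I}, $t_0\ve\le r_n\le C\rr$, so the subsequence is eventually sparse. By continuity there is $r\ge r_n$ with $I_n(r)=\iota$, and then $r\asymp\rr$.

Let $Y$ be the number of points $x\in V_n$ with no other sample point in $B(x,r)$. Then $\E Y\to\iota$. Pairs at distance at least $2r$ contribute at most $C\iota^2$ to $\E Y(Y-1)$. By \eqref{cres}, pairs at distance between $r$ and $2r$ contribute at most $C\iota\,n^{-c}\log n$. Hence $\PP(Y\ge1)\ge(\E Y)^2/\E Y^2\ge c_\iota>0$.

For $s>1$, (K4) gives $\be(sr/\ve)\le\theta^{s^a}$. Given that $x_1$ is counted by $Y$, and given its position, the other points are independent with law $\nu$ conditioned on $D\setminus B(x_1,r)$. The conditional mean of $\sum_{j\ge2}w(x_1,x_j)$ is therefore at most
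\[
Cnr^d\int_1^\infty\theta^{s^a}s^{d-1}\,ds\le\frac{C\theta\log n}{\log(1/\theta)}\le C\theta .
\]
So the expected number of points $x$ counted by $Y$ with $\sum_{y\ne x}w(x,y)>\kappa\theta$ is at most $C\iota/\kappa$. For a large fixed $\kappa$ this is less than $c_\iota/2$. By \eqref{trap}, $\PP(\mu_n\le2\kappa)\ge c_\iota/2$ along the subsequence. Thus $\mu_n$ does not tend to infinity in probability.
\end{proof}

\end{document}
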